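\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$\par\vskip 2ex}
\newenvironment{definition}{\par\vskip 2ex\noindent{\bf Definition.} }{\par\vskip 2ex}
\newenvironment{remark}{\par\vskip 2ex\noindent{\bf Remark.} }{\par\vskip 2ex}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\partial}

\title{\bf Parabolic $(3,5,6)$-distributions and pencils of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

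\begin{document}
\maketitle

\begin{abstract}
We classify, at generic points, the branch of parabolic $(3,5,6)$-distributions left open by Kry\'nski. A distribution in this branch either has a canonical frame and at most five independent symmetries, or belongs to an explicit one-parameter family with seven symmetries, or has one of seven normal forms with infinite dimensional symmetry algebra. We determine the equivalences between the normal forms and list all locally homogeneous distributions in the branch.
\end{abstract}

{\bf Keywords:} vector distributions, cone structures, normal forms, symmetries

\section{Introduction}\label{s1}
Distributions with growth vector $(3,5,6)$ were divided by B.~Doubrov into elliptic, hyperbolic and parabolic ones, and the first two classes are governed by Cartan geometries (see the account in \cite{K1}). The parabolic class was studied by W.~Kry\'nski \cite{K1}. He reduced a regular parabolic distribution to a pair $B_1\subset B_3$ of distributions on a 5-dimensional manifold. Depending on the branch, the pair is locally unique, or encodes an ODE of third order, or leads to a so-called regular pair, a notion which covers ODEs of fourth order and $Gl(2)$-structures in dimension 4. Canonical frames for regular pairs are constructed in \cite{K2}.

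One branch was posed in \cite{K1} as an open problem. It consists of the non-degenerate distributions with symbol $\g^1$ whose associated distribution $B_2$ is integrable. The symbol has infinite Tanaka prolongation \cite{DR,K1}, so it gives neither a frame nor a bound on symmetries (for general finiteness criteria see \cite{DZ,Kr}). The pairs in question can also be viewed as line fields of type 3 in a contact distribution, in the sense of R.~Alonso Blanco, G.~Manno and F.~Pugliese. Their paper \cite{AMP} gives a coordinate form of such fields, close to our Lemma \ref{lmonge}.

In the present paper we solve the problem on an open and dense set of points. The distributions of the branch correspond to one-parameter families of cones on a 3-dimensional manifold. We prove that their symmetry algebra has dimension at most 5, exactly 7, or infinity, and that the bound 5 is attained. In the first case there is a canonical frame. In the second case there is a one-parameter family of models, whose symmetry algebra is the Schr\"odinger algebra. In the third case there are seven types of normal forms (Theorem \ref{t1}). We then find all equivalences between the normal forms (Theorem \ref{t2}) and all locally homogeneous models (Theorem \ref{t3}). Together with \cite{K1,K2}, this covers every branch of the parabolic class.

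The proof is organised by the rank one elements in the linear symmetry algebra of the family of cones. It is classical that such elements are responsible for infinite type \cite{Sp}. Our main task is to decide when they come from actual symmetries.

\section{Preliminaries}\label{s2}
All objects are smooth and all statements are local. We use the following results of \cite[Sections 3 and 5]{K1}. Non-degenerate parabolic $(3,5,6)$-distributions $D$ on $M$, with integrable square root, correspond to pairs $B_1\subset B_3$ of ranks 1 and 3 on a 5-dimensional manifold $N$ such that $B_4=[B_1,B_3]$ has rank 4 and $[B_1,B_4]=TN$. The manifold $M$ is open in $\PP(B_3/B_1)$, and $D$ at a point is the preimage of the plane in $B_3$ which represents this point. Equivalences and symmetries of $D$ are the lifts of those of the pair. There is a unique rank 2 distribution $B_1\subset B_2\subset B_3$ with $[B_2,B_2]\subset B_3$. The symbol of $D$ is $\g^1$ if and only if $[B_3,B_3]=TN$.

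\begin{definition}
$D$ is \emph{of pencil type} if $[B_3,B_3]=TN$ and $B_2$ is integrable.
\end{definition}

To prove a statement on an open dense set, it suffices to prove it on some non-empty open subset of each open set. Passing to such a subset will be called \emph{shrinking}, and we do it finitely many times without further notice. In particular, any function under consideration vanishes identically or nowhere.

We need two standard facts, and we include their proofs.

\begin{lemma}\label{llin}
Consider a linear homogeneous system of PDEs with smooth coefficients, possibly depending on parameters. Assume that the space of formal solutions at every point is finite dimensional. Then, after shrinking, there are solutions, smooth also in the parameters, which at every point give a basis of formal solutions and a basis of germs of solutions.
\end{lemma}
\begin{proof}
Let $R_j^m(y)$ be the space of $j$-jets at $y$ which extend to $m$-jets satisfying the system prolonged to order $m$. As $m$ grows, these spaces decrease to the space of $j$-jets of formal solutions. Each function $\dim R^m_j$ is locally constant on an open dense set. By the Baire theorem there is a point at which all of them are locally constant. Take $j$ large and then $m$ large. Near this point the spaces $R^m_i$ and $R_i^{m+1}$, $i=j,j+1,j+2$, form vector bundles which are identified by the projections. The Spencer operator \cite{Sp} therefore defines a flat connection on $R^m_j$. Its parallel sections are the $j$-jets of solutions, and the same holds for formal sections.
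\end{proof}

Note also that if a system with a parameter $t$ has no non-zero formal solution at a point, then it has no non-zero solution in formal series involving $t$ as well. This follows by considering the term of lowest order in $t$.

\begin{definition}
$D$ is \emph{$d$-rigid} if we can add to the flag $B_1\subset B_2\subset B_3$ some invariantly defined tensors and subbundles (possibly depending on finitely many choices) so that the formal symmetries of the resulting structure form a space of dimension at most $d$ at every point.
\end{definition}

As usual in Cartan's method \cite{O}, a canonical frame is fixed by normalising a finite jet of the structure. The same normalisation is used for two structures which are being compared.

\begin{lemma}\label{lframe}
If $D$ is $d$-rigid then, after shrinking, its symmetry algebra has dimension at most $d$ and there is a canonical frame on a bundle over $N$. Two distributions are equivalent if and only if their frames, for some of the finitely many choices, are diffeomorphic.
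\end{lemma}
\begin{proof}
Symmetries preserve the added objects, so the bound follows from Lemma \ref{llin}.

Let $J^m$ be the principal bundle of $m$-jets of parametrisations $(\R^5,0)\to N$ whose differentials are adapted to the flag. Let $\Psi$ assign to a point of $J^m$ the $(m-1)$-jet of the structure in this parametrisation. The map $\Psi$ is equivariant. The Lie algebra of the stabiliser of its value consists of those $m$-jets of vector fields vanishing at the base point which satisfy the prolonged symmetry equations. As in Lemma \ref{llin}, we can shrink and choose $j<m$ so that $\Psi$ has constant rank, the stabilisers have constant dimension, and their projections to $j$-jets and to $(j+1)$-jets have the same constant dimension.

In the local image of $\Psi$ choose a small submanifold $S$ complementary to the orbits. Locally, $\Psi^{-1}(S)\to N$ is a submersion whose fibres are cosets of the stabilisers. Hence the projections $Q_{j+1}\subset J^{j+1}$ and $Q_j\subset J^j$ of $\Psi^{-1}(S)$ are manifolds of the same dimension, and $Q_{j+1}$ is a graph over $Q_j$. A $(j+1)$-jet of a parametrisation determines a coframe of the bundle of all $j$-jets at the underlying point. Thus $Q_j$ carries canonical one-forms spanning its cotangent bundle. We select from them a coframe which contains the five soldering forms.

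Equivalences lift to diffeomorphisms preserving this coframe. Conversely, a diffeomorphism preserving the coframe preserves the soldering forms, so it descends to a diffeomorphism of $N$ preserving the flag.
\end{proof}

\section{Reduction}\label{s3}
Let $F(t,u,v,p,w)$ be a function with $F_w\neq0$ and $F_{pp}\neq0$. We denote by $D_F$ the distribution on the space $(t,u,v,p,w,s)$ annihilated by
$$
du-p\,dt,\qquad dv-F\,dt,\qquad dw-s\,dt.
$$
It corresponds to the underdetermined equation $v'=F(t,u,v,u',w)$. Let $P$ be the space $(t,u,v)$, and use $p=du/dt$, $q=dv/dt$ as coordinates on the fibres of $\PP(TP)$. The curves $q=F$, $w=\mathrm{const}$, foliate an open subset of each fibre and have no inflection points. We call this family of foliations the \emph{pencil} of $D_F$.

\begin{lemma}\label{lmonge}
The distributions of pencil type are locally exactly the distributions $D_F$. Their equivalences and symmetries are the lifts of the equivalences and symmetries of the pencils on $P$.
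\end{lemma}
\begin{proof}
Let $\pi\colon N\to P=N/B_2$ be the projection. Since $[B_3,B_3]=TN$ and $B_2$ is integrable, we have $[B_2,B_3]=TN$. Therefore $y\mapsto\pi_*B_3(y)$ identifies $N$ with an open subset of $\PP(TP)$, and $B_1$ becomes a line field tangent to the fibres. Write its integral curves as $q=F(t,u,v,p,w)$. Then
$$
B_1=\spn\{\p_p\},\qquad B_3=\spn\{\p_p,\p_w,Y\},\qquad Y=\p_t+p\p_u+F\p_v,
$$
and $B_4$ is spanned by $B_3$ and $\p_u+F_p\p_v$. The condition $[B_1,B_4]=TN$ means $F_{pp}\neq0$. The distribution $D$ is spanned by $\p_s$, $\p_p$ and $Y+s\p_w$. The same formulas prove the converse, and the construction is invariant.
\end{proof}

We now list the normal forms. In types III--VII we have $F=w+L(t,u,v,p)$ and we give only $\Lambda=L_p$, which determines the pencil. The functions $\Phi$ and $G$ are arbitrary, subject to $F_w\ne0$ and $F_{pp}\neq0$, and $c\neq0$ is a constant. The last column gives symmetries of the pencil. There $f$ is an arbitrary function, of the variable $t$ in types III--VII, and holomorphic in type II.
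$$
\begin{array}{l|l|l}
\mathrm{I}& F=w\,\Phi(t,u,p)& f(v)\p_v\\[2pt]
\mathrm{II}& F=w\sqrt{1+p^2}\,e^{v\arctan p}& \mathrm{Re}\,(f(z)\p_z),\quad z=t+iu\\[2pt]
\mathrm{III}&\Lambda=G(t,u,p)& f\p_v\\[2pt]
\mathrm{IV}&\Lambda=G(t,p-v)& f\p_u+f'\p_v\\[2pt]
\mathrm{V}&\Lambda=G(u,e^vp)& f\p_t+f'\p_v\\[2pt]
\mathrm{VI}&\Lambda=e^{-u}G(e^u(p-v))& f\p_t+f'\p_u+(f''-f'v)\p_v\\[2pt]
\mathrm{VII}&\Lambda=u+c\sqrt{|p-v|}& f\p_t-(f'u+f'')\p_u-(2f'v+f''u+f''')\p_v
\end{array}
$$
In types I and II the flows of these fields multiply $w$ by a function on $P$. In the other types one substitutes the fields into equation \eqref{det} below. We will also need the family
\begin{equation}\label{sch}
F=p^2+k(p+w)^2,\qquad k\neq0,-1,\quad p+w\neq0.
\end{equation}

For $x\in P$ let $\h(x)\subset\mathfrak{gl}(T_xP)$ be the Lie algebra of endomorphisms which preserve the foliation in $\PP(T_xP)$. It contains the identity $I$. By Lemma \ref{llin} we may assume that $\h$ is a smooth bundle, and that formal solutions give nothing more. Suppose that we add to the pencil some objects which transform by the first jets of diffeomorphisms of $P$, and let $\g\subset\h(x)$ be their stabiliser. The leading term of a formal symmetry vanishing at $x$ lies in $\g$ or in one of its prolongations $\g^{(j)}=(S^{j+1}T^*\otimes T)\cap(S^jT^*\otimes\g)$, where $T=T_xP$. Hence the dimension of the space of formal symmetries is at most
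\begin{equation}\label{bound}
3+\dim\g+\dim\g^{(1)}+\dim\g^{(2)}+\cdots.
\end{equation}

A rank one endomorphism is either nilpotent, and then we call it an \emph{elation}, or a multiple of a projector, which we call a \emph{homology}. Let $\bb\subset\mathfrak{sl}(3)$ be the subalgebra acting on the projective plane by $\p_p+2p\p_q$ and $p\p_p+2q\p_q$. It is a Borel subalgebra of the algebra $\mathfrak{so}(2,1)$ of the conic $q=p^2$.

\begin{lemma}\label{lh}
Near a generic point of a fibre one of the following holds.
\begin{enumerate}
\item $\h$ has no element of rank one. Then either $\dim\h\le2$ and $\h^{(1)}=0$, or the foliation is projectively equivalent to $q=F$ with $F$ as in \eqref{sch}. For these foliations $\h=\R I\oplus\bb$, and $k$ is a projective invariant.
\item $\h$ contains a homology $E$ and no elation. Then $\h=\kk\oplus\R E$, where $\kk\subset\mathfrak{gl}(\ker E)$ consists of the scalars, or of the diagonal matrices in some basis, or of the complex scalars for some complex structure. We write $\kk=\R$, $\R^2$, $\C$, respectively.
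\item $\h$ contains an elation. Then the elation is unique up to a factor, $\h$ is triangular, and the diagonal parts of its elements span a space of dimension at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\h=\spn\{I,A\}$ and let $\alpha\otimes I+\beta\otimes A\in\h^{(1)}$. By symmetry, a non-zero vector in $\ker\alpha\cap\ker\beta$ is killed by all $\alpha(y)I+\beta(y)A$. So $\alpha$ and $\beta$ are dependent, and the element is $\beta'\otimes A'$ with $A'\in\h$. Then $A'$ vanishes on $\ker\beta'$, and the element is zero.

Now let $\h_0=\h\cap\mathfrak{sl}(3)$ have dimension at least 2. Then $\h_0$ is $\mathfrak{so}(3)$ or contains a 2-dimensional subalgebra. If this subalgebra is commutative, then together with $I$ it spans an associative algebra, since commuting $3\times3$ matrices span at most three dimensions. This algebra contains a non-trivial idempotent or a non-zero element of square zero, and hence an element of rank one. So the subalgebra is not commutative. Its derived algebra is spanned by a nilpotent matrix of rank 2, and it is conjugate to $\bb$.

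The algebra $\mathfrak{sl}(3)$ is the sum of $\mathfrak{so}(2,1)$ and an irreducible module with highest weight vector $\p_q$, which is an elation. Thus a subalgebra containing $\bb$ either contains $\p_q$ or lies in $\mathfrak{so}(2,1)$. The algebras $\mathfrak{so}(3)$ and $\mathfrak{so}(2,1)$ are impossible: the isotropy at a generic point preserves no direction, or only those of the tangent lines to the conic, and these lines are straight. Hence $\h_0=\bb$.

In the coordinates $p$ and $\varrho=q-p^2$ the algebra $\bb$ is spanned by $\p_p$ and $p\p_p+2\varrho\p_\varrho$. Its invariant foliations off the conic are $p=\mathrm{const}$, $\varrho=\mathrm{const}$ and $\varrho=k(p+w)^2$ with $k\neq0$. The first one, and the last one for $k=-1$, consist of lines. The second admits $\p_q$, while \eqref{sch} does not. Finally, the normaliser of $\bb$ acts by $(p,\varrho)\mapsto(ap+b,a^2\varrho)$ and preserves $k$.

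2. The eigenvectors of $\mathrm{ad}\,E$ with eigenvalues $\pm1$ are elations, so $\h$ commutes with $E$. The algebra $\kk\subset\mathfrak{gl}(2)$ contains the scalars and no non-zero nilpotent element. This leaves the three listed cases.

3. Take the elation to be $\p_q$. The leaves are then given by $dq/dp=\Lambda(p)$ with $\Lambda'\neq0$. A projective vector field has components
$$
A^p=a_0+a_1p+a_2q+p(b_1p+b_2q),\qquad A^q=c_0+c_1p+c_2q+q(b_1p+b_2q).
$$
It preserves the foliation if and only if $A^p\Lambda'=A^q_p+(A^q_q-A^p_p)\Lambda-A^p_q\Lambda^2$. The coefficient of $q$ gives $(a_2+b_2p)\Lambda'=b_1+b_2\Lambda$, whence $(a_2+b_2p)\Lambda''=0$. If $\Lambda''\neq0$ then $a_2=b_1=b_2=0$. Otherwise we can take $\Lambda=p$. Then $a_2=b_1$, and the coefficients of $p^3$ and $p^2$ give $b_2=0$ and $3b_1=0$. In both cases $\h$ is triangular and
$$
(a_0+a_1p)\Lambda'=c_1+(c_2-a_1)\Lambda.
$$
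An elation has $a_1=c_2=a_0c_1=0$, and so $a_0=c_1=0$. If $(a_1,c_2)=(0,1)$ occurs then $\Lambda$ is exponential, and if $(a_1,c_2)=(1,1)$ occurs then $\Lambda$ is logarithmic. These exclude each other, which gives the last claim.
\end{proof}

The conditions in Lemma \ref{lh} are semialgebraic in $\h(x)$. After shrinking, the same case occurs at all points and the rank one elements can be chosen smoothly. We treat the three cases in turn.

\section{Case without rank one elements}\label{s4}
The pencil \eqref{sch} is preserved by the seven vector fields
\begin{equation}\label{schalg}
\begin{gathered}
\p_t,\quad \p_u,\quad \p_v,\quad I=t\p_t+u\p_u+v\p_v,\quad H=2t\p_t+u\p_u,\\
X=t\p_u+2u\p_v,\quad K=t^2\p_t+tu\p_u+u^2\p_v.
\end{gathered}
\end{equation}
Indeed, the Jacobian matrix of each of them lies in $\R I\oplus\bb$ at every point. They span the conformal fields of the metric $dt\,dv-du^2$ which preserve the null direction $\p_v$. This is the Schr\"odinger algebra, extended by dilations (see \cite{DH}).

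\begin{lemma}\label{lnone}
If $\h$ has no element of rank one, then after shrinking $D$ is $5$-rigid or is equivalent to $D_F$ with $F$ as in \eqref{sch}. The symmetry algebra of the latter is spanned by \eqref{schalg}.
\end{lemma}
\begin{proof}
If $\dim\h\le2$ we apply \eqref{bound}. Let $\h=\R I\oplus\bb$. This is the stabiliser of a null line in $\mathfrak{co}(2,1)$. The first prolongation of $\mathfrak{co}(2,1)$ consists of the special conformal fields, and the second is zero. Among the special conformal fields only the multiples of $K$ preserve the null direction. So the bound \eqref{bound} equals 7, which proves the last statement.

By Lemma \ref{llin} it remains to consider a symmetry algebra $\s$ of dimension at least 6. We filter it by the order of vanishing at $x$. The associated graded algebra is a subalgebra of \eqref{schalg}. It suffices to find coordinates in which the pencil is invariant under translations, because then Lemma \ref{lh} gives \eqref{sch}.

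Suppose that the graded algebra contains $I$. A symmetry with linear part $I$ is smoothly linearisable \cite{St}. In linearising coordinates its flow contracts to $x$ and acts trivially on directions. Hence the foliations in all fibres coincide with the one over $x$.

Otherwise the graded algebra contains all translations and $K$, and so it is spanned by $\p_t,\p_u,\p_v,H,X,K$. Lift $H$ to $\tilde H\in\s$ vanishing at $x$. The eigenvalues of $\mathrm{ad}\,\tilde H$ are $-2,-1,0,0,1,2$. Let $\tilde T,\tilde U,\tilde X,\tilde K$ be eigenvectors lifting $\p_t,\p_u,X,K$. The isotropy algebra is spanned by $\tilde H,\tilde X,\tilde K$. The bracket $[\tilde T,\tilde K]$ lies in it and commutes with $\tilde H$, so it equals $\tilde H$. Thus $\tilde T,\tilde H,\tilde K$ span $\mathfrak{sl}(2)$. As a module, $\s$ is the sum of $\mathfrak{sl}(2)$, the standard module $\spn\{\tilde U,\tilde X\}$, and a trivial module spanned by $\tilde V=[\tilde U,\tilde X]\neq0$. By Schur's lemma $\tilde V$ acts on the standard module by a scalar $\lambda$. Since $0=[\tilde V,\tilde V]=2\lambda\tilde V$, we get $\lambda=0$.

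It follows that $\s$ is isomorphic to its graded algebra, with matching isotropy subalgebras. A transitive algebra of vector fields is locally determined by these data. So in suitable coordinates $\s$ contains the translations.
\end{proof}

\section{Case of a homology}\label{s5}
\begin{lemma}\label{lhom}
If $\h$ contains a homology and no elation, then after shrinking $D$ is $5$-rigid or has a normal form of type I or II.
\end{lemma}
\begin{proof}
We add the homologies to the structure. The complexification of $\h$ consists of diagonal matrices $\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$, with $E=\mathrm{diag}(0,0,1)$. A space of diagonal matrices without rank one elements has dimension at most 2 and zero first prolongation. By \eqref{bound}, $D$ is $5$-rigid as soon as we find an invariant object whose complexified stabiliser has no element of rank one.

Suppose that the kernel of some homology, say $E$, is a contact distribution. Its Levi form takes values in the image of $E$, and its stabiliser satisfies $\lambda_3=\lambda_1+\lambda_2$. So $D$ is $5$-rigid. From now on the kernels of all homologies are integrable. We choose coordinates with $E=dv\otimes\p_v$. Then $F=w\,\Phi(t,u,v,p)$.

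Let $\kk=\R$. The tensor $(\log|\Phi|)_{vp}\,dv\otimes dp$ is invariantly defined. If it vanishes, we can take $\Phi$ independent of $v$, which is type I. Otherwise its stabiliser is spanned by $\mathrm{diag}(1,1,0)$.

Let $\kk=\R^2$. There are three homologies, and we take first integrals of their kernels as coordinates. Invariance under diagonal matrices gives $F=w|p|^k$, where $k$ is an invariant function on $P$. If $k$ does not depend on one of the coordinates, we name this coordinate $v$ and get type I. Otherwise the stabiliser of $dk$ is zero.

Let $\kk=\C$, and let $J$ be the complex structure on $\ker E$. The tensor $dv\otimes\mathcal L_{\p_v}J$ has values anticommuting with $J$. If it is non-zero, its stabiliser satisfies $\lambda_3=\lambda_1-\lambda_2=\lambda_2-\lambda_1$, so it is spanned by $\mathrm{diag}(1,1,0)$. If it is zero, then $J$ descends to the $(t,u)$-plane and we take isothermal coordinates. Invariance under $\h$ gives $F=w\sqrt{1+p^2}\,e^{k\arctan p}$, where the function $k$ is invariant up to sign. If $k_v=0$ we have type I. If $k$ is a non-constant function of $v$ alone, we take $v=k$ and get type II. In the remaining case the stabiliser of $dk$ is zero.
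\end{proof}

\section{Case of an elation}\label{s6}
Let $\xi\otimes e$ be the elation, so that $\xi(e)=0$. We add to the structure the line fields spanned by $\xi$ and by $e$. The distribution $\ker\xi$ is either contact or integrable.

\begin{lemma}\label{lcont}
If $\ker\xi$ is a contact distribution, then after shrinking $D$ is $5$-rigid.
\end{lemma}
\begin{proof}
Choose coordinates with $\xi=du-v\,dt$ and $e=\p_v$. In this proof only, we use the fibre coordinates $p=dt/\xi$ and $q=dv/\xi$. The leaves are given by $dq/dp=\Lambda(t,u,v,p)$. Put $\ell=\log|\Lambda_p|$ and $\p=\p_t+v\p_u$. A symmetry has the form $Z=a\p_t+b\p_u+c\p_v$, where $a,b$ depend on $t,u$ and $c=\p b-v\,\p a$. Let $\lambda_1=\p a$, $\lambda_2=c_v$ and $\nu=c_u$. Then
$$
\lambda_1+\lambda_2=b_u-va_u,\qquad \p_v\lambda_1=a_u,\qquad \p_v\lambda_2=-2a_u.
$$
The field $Z$ changes $p$ by $a_u-\lambda_2p$ and $q$ by $\nu+p\,\p c-\lambda_1q$. The symmetry condition and its derivative in $p$ read
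$$
Z\Lambda+(a_u-\lambda_2p)\Lambda_p=\p c+(\lambda_2-\lambda_1)\Lambda,\qquad
Z\ell+(a_u-\lambda_2p)\ell_p=2\lambda_2-\lambda_1.
$$
Let $\M_0$ be the module of linear combinations of $a,b,c,\lambda_1,\lambda_2$ with smooth coefficients independent of $Z$. Let $\M$ be generated by $\M_0$ and $\nu$. If $\ell_p\neq0$, the second equation gives $a_u\in\M_0$. If $\ell_p\equiv0$, its derivative in $v$ is $Z\ell_v+\lambda_2\ell_v=-5a_u$, with the same conclusion. The first equation now gives $\p c\in\M_0$. We also have $\p_v\M_0\subset\M_0$ and $b_u\in\M_0$.

Since $[\p_v,\p]=\p_u$ and $\p(\lambda_1+\lambda_2)=\nu$, we get $\p\lambda_2\equiv-\nu$ and $\p\lambda_1\equiv2\nu$ modulo $\M_0$. Thus $\p\M_0\subset\M$, and $\p_u\lambda_1=\p a_u\in\M$. Next,
$$
2\nu_v\equiv\p_v\p\lambda_1=\p a_u+\p_u\lambda_1\pmod{\M_0},
$$
so $\p_u\lambda_2=\nu_v\in\M$. Hence $\p_u\M_0\subset\M$ and $\p\nu=\p_u\p c\in\M$. The module $\M$ is closed under $\p$ and $\p_v$, and therefore under all derivatives.

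A formal symmetry is thus determined by six numbers. If it vanishes at the base point, its linear part has diagonal $(\lambda_1+\lambda_2,\lambda_1,\lambda_2)$. By Lemma \ref{lh} this vector lies in a fixed plane containing $(1,1,1)$. This is a non-trivial relation between $\lambda_1$ and $\lambda_2$, and the bound 5 follows.
\end{proof}

In the rest of the section $\xi=dt$ and $e=\p_v$. Then $F=w+L(t,u,v,p)$. We put $\Lambda=L_p$ and $\ell=\log|\Lambda_p|$. The admissible changes of coordinates are $T(t)$, $U(t,u)$, $V(t,u,v)$, and they act by
\begin{equation}\label{change}
\bar p=\frac{U_t+U_up}{T'},\qquad \bar\Lambda=\frac{V_u+V_v\Lambda}{U_u}.
\end{equation}
A field $Z=\tau(t)\p_t+\eta(t,u)\p_u+\zeta(t,u,v)\p_v$ is a symmetry if and only if
\begin{equation}\label{det}
\zeta_u+(\zeta_v-\eta_u)\Lambda=Z\Lambda+\bigl(\gamma+(\eta_u-\sigma)p\bigr)\Lambda_p,
\end{equation}
where $\sigma=\tau'$, $\gamma=\eta_t$ and $Z\Lambda=\tau\Lambda_t+\eta\Lambda_u+\zeta\Lambda_v$. Differentiation in $p$ gives
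\begin{equation}\label{detp}
\zeta_v=Z\ell+(2+p\ell_p)\eta_u+\ell_p\gamma-(1+p\ell_p)\sigma.
\end{equation}

We can also regard $t$ as a parameter in \eqref{det}, with independent unknowns $\tau$, $\sigma$, $\eta(u)$, $\gamma(u)$, $\zeta(u,v)$. We call this the \emph{slice system}. A solution describes the field $Z+(\gamma+(\eta_u-\sigma)p)\p_p$ along a slice $t=\mathrm{const}$, so the notion does not depend on admissible coordinates. Let $\K$ be the space of formal solutions with $\tau=\eta=0$. We write them as vector fields
$$
R=\zeta\p_v+(\gamma-\sigma p)\p_p.
$$
Let $\K_0\subset\K$ be given by $\sigma=0$. If also $\gamma=0$, the equation becomes
\begin{equation}\label{vert}
\zeta_u+\zeta_v\Lambda=\zeta\Lambda_v.
\end{equation}
By \eqref{detp}, a solution of \eqref{vert} is determined by its value at a point. If there is a non-zero smooth solution, then a change with $V_v=1/\zeta$ makes $\Lambda$ independent of $v$, which is type III. In view of Lemma \ref{llin}, we assume in the next two lemmas that \emph{\eqref{vert} has no non-zero formal solution at any point}.

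\begin{lemma}\label{lslice}
After shrinking, the formal solutions of the slice system at every point form a finite dimensional space.
\end{lemma}
\begin{proof}
Let $\M$ be the module generated by $\tau,\sigma,\eta,\eta_u,\gamma,\zeta$. By \eqref{det} and \eqref{detp} it contains $\zeta_u$ and $\zeta_v$, and hence $\zeta_{uv}$. Differentiating \eqref{detp} in $u$ and then in $p$, we find that $\M$ contains
$$
(2+p\ell_p)\eta_{uu}+\ell_p\gamma_u\qquad\text{and}\qquad(\ell_p+p\ell_{pp})\eta_{uu}+\ell_{pp}\gamma_u.
$$
The determinant is $2\ell_{pp}-\ell_p^2$. If it is non-zero, $\M$ is closed under differentiation and we are done. Otherwise $\Lambda$ is a M\"obius function of $p$. Changing $v$, we reach one of the following two forms.

Let $\Lambda=p+\psi(t,u,v)$. If $\psi_{vv}\equiv0$, then \eqref{vert} has a non-zero solution independent of $v$. So $\psi_{vv}\neq0$. We have $\zeta_v=2\eta_u-\sigma$, and two derivatives of \eqref{det} in $v$ give
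$$
2\eta_{uu}=Z\psi_v+\eta_u\psi_v,\qquad Z\psi_{vv}+(3\eta_u-\sigma)\psi_{vv}=0.
$$
If $\psi_{vvv}\neq0$, the second equation determines $\zeta$ and the first becomes an ODE for $\eta$. If $\psi_{vvv}\equiv0$, the second is an ODE for $\eta$ and the first determines $\zeta$. In both cases \eqref{det} determines $\gamma$.

Let $\Lambda=\varphi/(p-p_0)$, with functions $\varphi$ and $p_0$ on $P$. Then \eqref{det} splits into
$$
\zeta_u=0,\qquad \zeta_v=\sigma+Z\log|\varphi|,\qquad \gamma+(\eta_u-\sigma)p_0=Zp_0.
$$
If $\varphi_u\neq0$, we differentiate the second equation in $u$. If $(p_0)_v\neq0$, we differentiate the third in $v$. Either way $\eta_u$ is expressed through $\tau,\sigma,\eta,\zeta$, and the system closes. If both derivatives vanish, then $\zeta=\varphi$ solves \eqref{vert}, which is excluded.
\end{proof}

\begin{lemma}\label{lel}
After shrinking, $D$ is $4$-rigid or has a normal form of type IV, V, VI or VII.
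\end{lemma}
\begin{proof}
We work at a point with $t=t_0$. Recall that a finite dimensional Lie algebra of formal vector fields on a line has dimension at most 3, since two fields vanishing to different orders greater than one generate an infinite dimensional algebra. By Lemmas \ref{llin} and \ref{lslice} we may assume that $\K$ and $\K_0$ are spanned by smooth solutions. A non-zero element of $\K$ has $\zeta\neq0$, because $\Lambda_p\neq0$. We distinguish three cases.

\vskip 1ex
\emph{Case 1: $\K=0$.} Let $Z\ne0$ be a formal symmetry whose components $\tau$ and $\eta$ vanish for $t=t_0$. Then the term of $(\sigma,\gamma,\zeta)$ of lowest order in $t-t_0$ is a non-zero element of $\K$, which is impossible. So $Z\mapsto\eta|_{t_0}\p_u$ embeds the subalgebra $\{\tau(t_0)=0\}$ into the vector fields on a line. The image is finite dimensional by Lemma \ref{lslice}. Hence $D$ is $4$-rigid.

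\vskip 1ex
\emph{Case 2: $\K\neq0$ and $\K_0=0$.} Take $R\in\K$ with $\sigma=1$. We choose $U$ with $U_t+\gamma U_u=0$ and $V$ with $V_v=1/\zeta$. Then $R=\p_v-p\p_p$ and $\Lambda=G(t,u,\rho)$, where $\rho=e^vp$. Applying $R$ to \eqref{det} we get
$$
\zeta_{uv}+\zeta_{vv}\Lambda=\zeta_v\Lambda_v+\gamma\Lambda_p.
$$
This says that $\zeta_v\p_v+\gamma\p_p$ solves the equation of $\K_0$, so $\zeta_v=\gamma=0$. Thus a formal symmetry has $\eta=\eta(u)$ and $\zeta=\tau'+\mu(t,u)$, where
\begin{equation}\label{detV}
\mu_u-\eta'G=\tau G_t+\eta G_u+(\mu+\eta')\rho G_\rho.
\end{equation}
Put $\eta=0$ and consider \eqref{detV} as a system for $\tau$ and $\mu$ with parameter $t$. If it has no non-zero formal solution, then $Z\mapsto\eta\p_u$ is injective, and $D$ is $3$-rigid as in Case 1. A solution with $\tau=0$ solves \eqref{vert}, so it is zero. In the remaining case there is a smooth solution with $\tau=1$, and $\p_t+\mu\p_v$ is a symmetry. The change $V=v+g(t,u)$ with $g_t=-\mu$ preserves the form of $\Lambda$ and turns this symmetry into $\p_t$. We obtain type V.

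\vskip 1ex
\emph{Case 3: $\K_0\neq0$.} A non-zero $R\in\K_0$ has $\gamma\neq0$. Choosing $U_u=1/\gamma$ and $V_v=1/\zeta$ we get $R=\p_v+\p_p$. From now on we write $\Lambda=\Lambda(t,u,r)$ with $r=p-v$. We have $\Lambda_{rr}\neq0$, since otherwise \eqref{vert} has a non-zero solution independent of $v$. Applying $R$ to \eqref{det} gives
\begin{equation}\label{Rdet}
\zeta_{uv}+\zeta_{vv}\Lambda=(\eta_u-\sigma-\zeta_v)\Lambda_r.
\end{equation}
Applying $R$ once more shows that $\zeta_{vv}$ solves \eqref{vert}, so $\zeta_{vv}=0$. Then \eqref{Rdet} gives $\zeta_v=\eta_u-\sigma$ and $\eta_{uu}=0$. A formal symmetry therefore has
$$
\eta=a(t)u+b(t),\qquad \zeta=\eta_t+(a-\tau')v+\mu(t,u),
$$
and \eqref{det} becomes
\begin{equation}\label{detIV}
a'+\mu_u-\tau'\Lambda=\tau\Lambda_t+(au+b)\Lambda_u+\bigl((a-\tau')r-\mu\bigr)\Lambda_r.
\end{equation}
Its derivative in $r$ is
\begin{equation}\label{detIVr}
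\tau\Lambda_{tr}+(au+b)\Lambda_{ur}+a\Lambda_r+\bigl((a-\tau')r-\mu\bigr)\Lambda_{rr}=0.
\end{equation}
The changes which preserve $R$ up to a function of $t$ are $T(t)$, $U=A(t)u+C(t)$, $V=(U_t+Av)/T'+g(t,u)$. They act by
\begin{equation}\label{changeIV}
\bar r=\frac{Ar}{T'}-g,\qquad\bar\Lambda=\frac{\Lambda+A'/A}{T'}+\frac{g_u}{A}.
\end{equation}

Now put $\tau=a=0$ in \eqref{detIV} and replace $\tau'$ and $a'$ by independent unknowns $\sigma$ and $\alpha$. We get a system with parameter $t$:
\begin{equation}\label{second}
\alpha+\mu_u-\sigma\Lambda=b\Lambda_u-(\sigma r+\mu)\Lambda_r.
\end{equation}
If $b=0$ then $(\sigma r+\mu)\Lambda_{rr}=0$, and the solution is zero. If \eqref{second} has no non-zero formal solution, the argument of Case 1 shows that a formal symmetry is determined by $\tau(t_0)$ and $a(t_0)$. Otherwise there is a smooth solution with $b=1$. The change $V=v+g$ with $g_u+\sigma g+\mu=0$ removes $\mu$. Thus
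$$
\Lambda_u-\sigma(t)\,r\Lambda_r+\sigma(t)\Lambda=\alpha(t).
$$
If $\sigma\equiv\alpha\equiv0$, we have type IV. Two subcases remain.

\vskip 1ex
\emph{Case 3a: $\sigma\neq0$.} We integrate the equation and apply \eqref{changeIV} with $A=\sigma$. With a new function $\alpha$ this gives
$$
\Lambda=\alpha(t)+e^{-u}G(t,\rho),\qquad\rho=e^ur.
$$
For a formal symmetry put $\beta=b-\tau'$ and $\nu=e^u\mu$. Equation \eqref{detIVr} reads
$$
\tau G_{t\rho}+aG_\rho+\bigl((au+a+\beta)\rho-\nu\bigr)G_{\rho\rho}=0.
$$
Differentiating in $u$ at fixed $\rho$, we get $a=0$ and $\nu=\nu(t)$. Then \eqref{detIV} splits into
$$
(\tau\alpha)'=0,\qquad \tau G_t+(\beta\rho-\nu)G_\rho=\beta G-\nu.
$$
For $\tau=0$ the second equation gives $(\beta\rho-\nu)G_{\rho\rho}=0$. So a formal symmetry is determined by $\tau$. If $\alpha\neq0$, or if the second equation has no non-zero solution $(\tau,\beta,\nu)$, then $D$ is $1$-rigid. Otherwise $\alpha\equiv0$ and there is a symmetry $\p_t+\beta\p_u+(\beta'+\nu e^{-u})\p_v$. Apply \eqref{changeIV} with $T=t$, $A=1$, $C'=-\beta$ and $g=g_0(t)e^{-u}$, where $g_0'=\beta g_0-\nu$. This preserves the form of $\Lambda$ and turns the symmetry into $\p_t$. We obtain type VI.

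\vskip 1ex
\emph{Case 3b: $\sigma\equiv0$ and $\alpha\neq0$.} Taking $A=\alpha$ in \eqref{changeIV} we get $\Lambda=u+G(t,r)$. The derivative of \eqref{detIV} in $u$ is $\mu_{uu}-\tau'=a-\mu_uG_r$. Hence $\mu_u=0$ and $a=-\tau'$. Equation \eqref{detIV} determines $b$, and \eqref{detIVr} reads
\begin{equation}\label{third}
\tau G_{tr}=\tau'G_r+(2\tau'r+\mu)G_{rr}.
\end{equation}
If $G_r+2rG_{rr}$ and $G_{rr}$ are linearly independent as functions of $r$, then $\tau'$ and $\mu$ are determined by $\tau$, and $D$ is $1$-rigid. Otherwise $G=c(t)\sqrt{|r-r_0(t)|}+G_0(t)$. We remove $r_0$ and $G_0$ by taking $g=r_0$ and $C=G_0$. Then \eqref{third} gives $\mu=0$ and $\tau c'=0$. If $c'\neq0$ there are no non-zero formal symmetries. If $c$ is constant, we have type VII.
\end{proof}

\section{Classification}\label{s7}
The proofs above produce normal forms with the following additional property.

\begin{definition}
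A normal form of type I is \emph{proper} if $\h$ contains no elation. A normal form of type IV, V or VI is \emph{proper} if \eqref{vert} has no non-zero formal solution at any point and, in types IV and VI, $\Lambda_{pp}\neq0$. All normal forms of types II, III and VII are called proper.
\end{definition}

In type II there is no elation, since $\h$ is not triangular. In type VII equation \eqref{vert} has no non-zero formal solution, since $1,\Lambda,\Lambda_r$ are independent functions of $r$. We can now state our main results.

\begin{theorem}\label{t1}
Let $D$ be a distribution of pencil type on $M$. There is an open dense subset of $M$ such that near each of its points exactly one of the following holds.
\begin{enumerate}
\item $D$ has a canonical frame, and its symmetry algebra has dimension at most $5$.
\item $D$ is equivalent to $D_F$ with $F=p^2+k(p+w)^2$, $k\neq0,-1$. The constant $k$ is an invariant, and the symmetry algebra has dimension $7$.
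\item $D$ is equivalent to a proper normal form of one of the types I--VII, and its symmetry algebra is infinite dimensional.
\end{enumerate}
The bound $5$ is attained.
\end{theorem}
\begin{proof}
Lemmas \ref{lmonge} and \ref{lh} reduce the problem to the cases of Sections \ref{s4}--\ref{s6}. In each of them we have shown that, after shrinking, $D$ is $5$-rigid or statement 2 or 3 holds. Lemma \ref{lframe} gives statement 1 in the $5$-rigid case. The three statements exclude one another by the dimension of the symmetry algebra.

The pencil $F=tp+wp^2$ has the symmetries $\p_u$, $\p_v$, $\p_t+u\p_v$, $t\p_t+v\p_v$ and $u\p_u+v\p_v$. Its algebra $\h$ contains all matrices diagonal in the coframe $(dt,du,dv-t\,du)$, so by Lemma \ref{lh} it contains no elation. The form $dv-t\,du$ is contact, and the proof of Lemma \ref{lhom} shows that there are no further symmetries.
\end{proof}

\begin{remark}
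The open dense subset cannot be replaced by $M$. Take
$$
F=\chi(t)(w+p^2)+(1-\chi(t))(tp+wp^2),\qquad w,p>0,
$$
where $0\le\chi\le1$ is a cut-off function. Then statements 1 and 3 both occur. The three statements hold on disjoint open sets, so these sets cannot cover a connected domain.
\end{remark}

\begin{theorem}\label{t2}
Proper normal forms of different types are not equivalent. Type II is a single model. Two proper normal forms of one of the other types are locally equivalent if and only if they are related as follows.
\begin{enumerate}
\item[I.] A diffeomorphism of the $(t,u)$-plane maps the Lagrangian $\Phi\,dt$ to $\bar\Phi\,dt$ multiplied by a function on the plane. If $\Phi$ can be brought to the form $|p|^{k(t,u)}$, we also allow those permutations of $t,u,v$ which preserve type I.
\item[III.] $U_u^2\,\bar G_{\bar p}\bigl(T,U,(U_t+U_up)/T'\bigr)=\mu\,G_p(t,u,p)$ for some $T(t)$, $U(t,u)$, $\mu(t)$.
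\item[IV.] $\bar G(T,Ar/T'-g)=\bigl(G(t,r)+A'/A\bigr)/T'$ for some $T(t)$, $A(t)$, $g(t)$.
\item[V.] $\bar G(U,\pm U'e^g\rho)=\bigl(G(u,\rho)+g'\bigr)/U'$ for some $U(u)$, $g(u)$.
\item[VI.] $\bar G(c_1\rho+c_2)=c_1G(\rho)+c_2$ for some constants $c_1\neq0$ and $c_2$.
\item[VII.] $|\bar c|=|c|$, and $p-v$ has the same sign in both forms.
\end{enumerate}
Here $T'$, $U_u$, $\mu$ and $A$ do not vanish.
\end{theorem}
\begin{proof}
Types I and II have no elation, while the others have one. An equivalence maps homologies to homologies, and the homology is unique unless $\kk=\R^2$. An equivalence preserving $dv\otimes\p_v$ is a product of diffeomorphisms of the $(t,u)$-plane and of the $v$-line. This gives the rule for type I. It also separates type II, in which $(\log|\Phi|)_{vp}\neq0$.

In the other types an equivalence has the form \eqref{change} and preserves $\K$, $\K_0$ and the solutions of \eqref{vert}. The last property separates type III. In this type the solutions of \eqref{vert} are the functions of $t$, so $V_v$ is a function of $t$. Differentiating \eqref{change} in $p$ gives the rule with $\mu=V_vT'$. Conversely, if the rule holds, then \eqref{change} can be solved for $V$.

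Consider Case 3 of Lemma \ref{lel}, which contains types IV, VI and VII. By \eqref{Rdet}, an element of $\K$ has $\zeta=\gamma-\sigma v+\mu(u)$. Then \eqref{det} reads $\gamma_u+\mu_u-\sigma\Lambda=-(\sigma r+\mu)\Lambda_r$, whence $\sigma=\mu=\gamma_u=0$. So $\K=\K_0$ is spanned by $\p_v+\p_p$, and all equivalences have the form \eqref{changeIV}.

In type V the space $\K$ contains $\p_v-p\p_p$. By the previous paragraph $\K_0=0$, so this field spans $\K$ and type V is separated from the others. An equivalence preserves the field, hence $U=U(u)$ and $V=v+\log|T'|+g(t,u)$. Then \eqref{change} is the stated rule with $g_u$ in place of $g'$. Its derivative in $t$ shows that $g_t$ solves \eqref{vert} for $\bar\Lambda$. Thus $g_t=0$.

In type IV, the derivative of \eqref{changeIV} in $u$ is $-g_u\bar G_{\bar r}=g_{uu}/A$, so $g_u=0$. For the last two types we use $\bar\Lambda_{\bar r}=\Lambda_r/A$, which follows from \eqref{changeIV}. In type VI it reads $\bar G'(\bar\rho)=G'(\rho)/A$. Hence $\bar\rho=e^U(Ar/T'-g)$ does not depend on $u$ at fixed $\rho$. This forces $A=1$, and then $\bar\rho$ does not depend on $t$ either. So $\bar\rho=c_1\rho+c_2$, and \eqref{changeIV} gives the rule. In type VII the same relation forces $g=0$. Then \eqref{changeIV} gives $A=1/T'$, $\bar r=A^2r$ and $\bar c|A|=cA$. In each case these changes of coordinates also prove the converse.

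Finally, Cases 3a and 3b show that a symmetry of type VI or VII is determined by $\tau$. So all symmetries of these types are in the table of Section \ref{s3}. Type IV differs from both by having non-zero symmetries with $\tau=0$. The symmetries of type VI preserve $e^u(p-v)$, whereas those of type VII are transitive on the space $(t,u,v,p)$.
\end{proof}

\section{Symmetric models}\label{s8}
We call $D$ \emph{locally homogeneous} at a point of $M$ if the symmetries of its germ span the tangent space there.

\begin{theorem}\label{t3}
A distribution of pencil type is locally homogeneous if and only if it is locally equivalent to $D_F$ for one of the following functions, where $k$ and $c\neq0$ are constants.
\begin{enumerate}
\item $F=p^2+k(p+w)^2$, with $k\neq0,-1$.
\item $F=w|p|^k$, with $k\neq0,1$, or $F=w\sqrt{1+p^2}\,e^{k\arctan p}$.
\item $F=w+L(t,u,p)$, where $L_{pp}$ is $|p|^k$, $e^p$, $e^up^{-2}$ or $|p|^k|t-u|^{-2k-4}$.
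\item $F=w+L(r)$ with $r=p-v>0$, where $L'$ is $r^k$, $k\neq0$, or $\log r$.
\item $F=w+up+c|p-v|^{3/2}$.
\end{enumerate}
Only the first family has a finite dimensional symmetry algebra.
\end{theorem}
\begin{proof}
By homogeneity Theorem \ref{t1} applies at every point, and its first case is excluded because $\dim M=6$. The models \eqref{sch} are homogeneous: the translations and $\bb$ are transitive on $N$, and $K$ moves the coordinate $s$ over the origin of $P$. We go through the proper normal forms. The isotropy at a point of $P$ has to be transitive on the fibre of $N$, and invariant functions have to be constant.

\vskip 1ex
\emph{Types I and II.} We need $\dim\h=3$, and the function $k$ from Lemma \ref{lhom} must be constant. This gives the second item. These models are homogeneous under the translations, $\h$ and the fields $f(v)\p_v$.

\vskip 1ex
\emph{Type III.} The fields $f(t)\p_v$ are transitive in $v,w,s$, so homogeneity means transitivity on the space $(t,u,p)$. By \eqref{detp} and Theorem \ref{t2}, a pair $(\tau,\eta)$ extends to a symmetry if and only if
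\begin{equation}\label{homIII}
\tau\ell_t+\eta\ell_u+\bigl(\eta_t+(\eta_u-\tau')p\bigr)\ell_p+2\eta_u\quad\text{depends only on }t.
\end{equation}
Some symmetry fixes $(t,u)$ and moves $p$. Hence $\ell_p$ multiplied by a non-zero affine function of $p$ is independent of $p$. After a change of $u$ we have
$$
\ell=0,\qquad\text{or}\qquad\ell=k\log|p|+\ell_0(t,u),\qquad\text{or}\qquad\ell=p+\ell_0(t,u).
$$
The exponent $k\ne0$ is an invariant, so it is constant. Put $h=\p_u\ell_0$.

In the second case \eqref{homIII} means that $\eta=\eta(u)$ and
\begin{equation}\label{hompow}
\tau h_t+\eta h_u+\eta'h+(k+2)\eta''=0.
\end{equation}
If $h_t\equiv0$, a change of $u$ gives $h=0$ for $k\neq-2$, and $h=0$ or $h=1$ for $k=-2$. So $L_{pp}$ is $|p|^k$ or $e^up^{-2}$. If $h_t\neq0$, the derivative of \eqref{hompow} in $t$ shows that the fields $\tau\p_t+\eta\p_u$ preserve the metric $h_t\,dt\,du$. By transitivity their algebra has dimension exactly 3. It acts faithfully on the $u$-line, because $\eta$ determines $\tau$, and so it is $\mathfrak{sl}(2)$. In suitable coordinates it is spanned by $t^i\p_t+u^i\p_u$, $i=0,1,2$. Then \eqref{hompow} gives $h=(2k+4)/(t-u)$, that is $L_{pp}=|p|^k|t-u|^{-2k-4}$.

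In the third case \eqref{homIII} means that $\eta_u=\tau'$ and $\tau h_t+\eta h_u+\tau'h+\tau''=0$. The derivative in $u$ is $\tau h_{tu}+\eta h_{uu}+2\tau'h_u=0$. If $h_u\neq0$, these equations determine $\eta$ by $\tau$ and give an ODE of order at most 2 for $\tau$. This is too little for transitivity. If $h=h(t)$, the change $U=T'u$ with $T''=hT'$ gives $L_{pp}=e^p$.

The same equations show that all four models are homogeneous. For $|p|^k$ and $e^up^{-2}$ take $\p_t,t\p_t,\p_u$. For $e^p$ take $\p_t,\p_u,t\p_u$. For the last model take $\mathfrak{sl}(2)$.

\vskip 1ex
\emph{Type IV.} The fields in the table are transitive in $u,v,w,s$, and \eqref{detIV} gives $\mu_u=0$. So homogeneity means transitivity on the $(t,r)$-plane. A symmetry which fixes $t$ and moves $r$ gives a relation
$$
(\epsilon r-\mu)G_r=a'-\tau'G,\qquad \epsilon=a-\tau',\quad(\epsilon,\mu)\neq0.
$$
If $\epsilon=0$, then $G_r$ is an affine function of $G$ and \eqref{vert} has a non-zero solution. So $\epsilon\neq0$, and $G$ is $G_1|r-r_0|^k+G_0$ or $G_1\log|r-r_0|+G_0$, with coefficients depending on $t$. The exponent $k\neq0,1$ is an invariant, so it is constant. We remove $r_0$ by means of $g$. In the first case we take $A'/A=-G_0$ and then solve for $T$ to get $G=r^k$. In the second case we take $T'=G_1$ and then solve for $A$ to get $G=\log r$. Both models admit $\p_t$. The coordinate $r$ is moved by the solution $\tau=kt$, $a=k-1$ of \eqref{detIV} in the first model, and by $\tau=0$, $a=e^t$ in the second.

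\vskip 1ex
\emph{Types V, VI and VII.} In type V, a symmetry which fixes a point of $P$ and moves $\rho$ gives $\rho G_\rho=kG+h(u)$ by \eqref{detV}. The function $k=1+\rho G_{\rho\rho}/G_\rho$ is an invariant, so it is constant. Then $\zeta=\exp(kv+\int h\,du)$ solves \eqref{vert}, and the form is not proper. In type VI the function $e^u(p-v)$ is invariant. In type VII the values $f,f',\ldots,f^{(5)}$ at a point give six independent directions on $M$, and this is the last item.
\end{proof}

\noindent{\bf Open problem.} The frames in Theorem \ref{t1} come from the normalisation procedure of Lemma \ref{lframe}. Find closed formulas for these frames and for a generating set of their invariants in terms of $F$.

\end{document}
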